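\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\He}{\mathbb H}
\newcommand{\Lap}{\Delta_{\mathbb H}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Chernoff's theorem on $\He^n$]
{An elementary proof of Chernoff's theorem\\ on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Chernoff type theorem of Ganguly and Thangavelu for the full Laplacian on the Heisenberg group $\He^n$. It uses only integration by parts and the Denjoy--Carleman theorem on an interval. The same argument shows that the function need only vanish to infinite order at one point.
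\end{abstract}

\maketitle

\section{Introduction}

A nonzero function on the line which vanishes on an interval cannot have a Fourier transform that decays too fast. Ingham \cite{I} found the precise form of this uncertainty principle by means of quasi-analytic functions. Several of its recent extensions to groups and symmetric spaces rest on a criterion for quasi-analyticity that involves only the powers of a Laplacian. The purpose of this paper is to prove that criterion on the Heisenberg group $\He^n$ without any Fourier analysis.

The model is the following Euclidean result \cite[Theorem 6.1]{C}.

\begin{thm}[Chernoff]\label{euclid}
Suppose that $f\in C^\infty(\R^n)$, that $\Delta^m f$ is square integrable for every $m\ge0$, and that $\sum_{m\ge1}\|\Delta^m f\|_2^{-1/(2m)}$ diverges. If $f$ vanishes to infinite order at some point, then $f=0$.
\end{thm}

On Riemannian symmetric spaces of noncompact type, Bhowmik, Pusti and Ray \cite{BPR} obtained a version in which $f$ vanishes on an open set. Versions with a vanishing condition at one point are due to Ganguly, Manna and Thangavelu \cite{GMT} in rank one and to Sarkar \cite{S} in any rank. Compact Lie groups were treated recently by Bhowmik and Pradhan \cite{BP1}. For the full Laplacian $\Lap$ on $\He^n$ we have the main theorem of \cite{GT}, which appears there as Theorems 1.5 and 3.5.

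\begin{thm}[Ganguly--Thangavelu]\label{main}
Suppose that $f\in C^\infty(\He^n)$ satisfies
\begin{equation}\label{carleman}
\Lap^m f\in L^2(\He^n)\quad(m\ge0),\qquad
\sum_{m=1}^\infty\|\Lap^m f\|_2^{-\frac1{2m}}=\infty .
\end{equation}
If $f=0$ on some nonempty open set, then $f=0$ on $\He^n$.
\end{thm}

The proof in \cite{GT} passes through spherical means to a generalised Laplacian on a half plane. It uses the special Hermite and Laguerre expansions with their Plancherel formulas, de Jeu's theorem \cite{J} on the density of polynomials in two variables, and the real analyticity of eigenfunctions of the special Hermite operators. The later theorem of Bagchi, Ganguly, Sarkar and Thangavelu for the special Hermite operators \cite[Theorem 1.7]{BGST} is also proved spectrally, by bigraded spherical harmonics and a Hecke--Bochner identity.

Our proof of Theorem \ref{main} differentiates $f$ along \emph{right} invariant vector fields. Such a field $R$ commutes with the left invariant operator $\Lap$, and on a compact set it is dominated by the gradient. One energy inequality can therefore be applied $m$ times with no commutator terms. For $\|f\|_2=1$ and $K$ compact, this gives
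\[
\|R^m f\|_{L^2(K)}^{1/m}\le A\max\big\{m,\ \|\Lap^m f\|_2^{\frac1{2m}}\big\}
\]
with $A$ independent of $m$. The Denjoy--Carleman theorem then carries the vanishing of $f$ along the flow of $R$. Adding Sobolev's inequality yields the exact analogue of Theorem \ref{euclid}, which was posed as an open problem in \cite[Remark 3.7]{GT}.

\begin{thm}\label{point}
Suppose that $f\in C^\infty(\He^n)$ satisfies \eqref{carleman}. If $f$ vanishes to infinite order at some point, then $f=0$ on $\He^n$.
\end{thm}

The ideas we use have a history. Bounding derivatives by the iterates of an elliptic operator goes back to Nelson \cite{N} and to Kotake and Narasimhan \cite{KN}; see Komatsu \cite{K} for a proof by iterated interior estimates, F\"urd\"os \cite{F} for Denjoy--Carleman classes, and \cite{BP2} for an application to Chernoff's theorem on compact manifolds. Proposition \ref{key} below is an estimate of this kind. The general theory has to control commutators with the coefficients of the operator, and this is the work that the choice of $R$ removes. Vector fields commuting with an elliptic operator were used by Pesenson \cite{P} for Bernstein inequalities on compact homogeneous manifolds. The argument closest to ours in outline is that of \cite{BP1}, which also estimates derivatives along one-parameter subgroups, but does so through the Peter--Weyl expansion and the centrality of the Casimir operator. We use no result from these papers.

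The paper is arranged as follows. Section 2 contains the notation, the energy inequality and the statement of the Denjoy--Carleman theorem. In Section 3 we estimate the right invariant derivatives and deduce Theorems \ref{main} and \ref{point}.

\section{Preliminaries on the Heisenberg group}

\subsection{The Laplacian on $\He^n$}
We follow the conventions of \cite{GT}. Thus $\He^n$ is $\C^n\times\R$ with the product
\[
(z,t)(z',t')=\big(z+z',\,t+t'+\tfrac12\Im(z\cdot\overline{z'})\big),
\]
and Lebesgue measure is invariant under translations. Writing $z=x+iy$, the standard left invariant vector fields are
\[
X_j=\partial_{x_j}+\tfrac12y_j\partial_t,\qquad
Y_j=\partial_{y_j}-\tfrac12x_j\partial_t,\qquad T=\partial_t .
\]
The full Laplacian and the corresponding gradient are
\[
\Lap=-\sum_{j=1}^n(X_j^2+Y_j^2)-T^2,\qquad
\nabla u=(X_1u,\dots,X_nu,Y_1u,\dots,Y_nu,Tu).
\]
These fields are divergence free, so integration by parts gives
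\begin{equation}\label{green}
\int(\Lap u)\,\bar v=\int\nabla u\cdot\nabla\bar v,
\qquad u\in C^\infty(\He^n),\ v\in C_c^\infty(\He^n).
\end{equation}
The energy inequality we need is the classical one of Caccioppoli.

\begin{lem}\label{cacc}
For $u\in C^\infty(\He^n)$ and real valued $\eta\in C_c^\infty(\He^n)$,
\[
\|\eta\nabla u\|_2^2\le 2\,\|\eta u\|_2\,\|\eta\Lap u\|_2+4\,\|u\nabla\eta\|_2^2 .
\]
\end{lem}

\begin{proof}
Taking $v=\eta^2u$ in \eqref{green} and using the Cauchy--Schwarz inequality, we get
\[
\|\eta\nabla u\|_2^2\le\|\eta u\|_2\,\|\eta\Lap u\|_2
+2\,\|\eta\nabla u\|_2\,\|u\nabla\eta\|_2 .
\]
The last term is at most $\frac12\|\eta\nabla u\|_2^2+2\|u\nabla\eta\|_2^2$.
\end{proof}

\subsection{Right invariant vector fields}
Every $h=(a+ib,c)\in\He^n$ lies on the one-parameter subgroup $h_s=(sa+isb,sc)$, $s\in\R$. Put $R_hu(g)=\frac{d}{ds}\big|_{s=0}u(h_sg)$, so that
\begin{equation}\label{flow}
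\frac{d^m}{ds^m}\,u(h_sg)=(R_h^mu)(h_sg),\qquad m\ge0 .
\end{equation}
Since $\Lap$ commutes with left translations, it commutes with $R_h$. The group law gives
\begin{equation}\label{right}
R_h=\sum_{j=1}^n(a_jX_j+b_jY_j)+(c+b\cdot x-a\cdot y)\,T .
\end{equation}
In particular, on each compact set we have $|R_hu|\le B|\nabla u|$, with a constant $B$ that does not depend on $u$.

\subsection{The Denjoy--Carleman theorem}
The only result quoted in the proof of Theorem \ref{main} is the following classical theorem in one variable. It is \cite[Theorem 1.3.8]{H} applied to the sequence $(M_m^m)$.

\begin{thm}[Denjoy--Carleman]\label{DC}
Let $0<M_1\le M_2\le\cdots$ and $\sum_{m\ge1}1/M_m=\infty$. Let $\varphi\in C^\infty([0,1])$ satisfy $|\varphi^{(m)}|\le C(AM_m)^m$ on $[0,1]$ for all $m\ge1$, where $A$ and $C$ are constants. If $\varphi^{(m)}(0)=0$ for all $m\ge0$, then $\varphi=0$.
\end{thm}

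\section{Chernoff's theorem for the Laplacian on $\He^n$}

Condition \eqref{carleman} is preserved when $f$ is multiplied by a nonzero constant. Throughout Sections 3.1--3.3 we therefore fix $f\in C^\infty(\He^n)$ satisfying \eqref{carleman} with $\|f\|_2=1$, and show that it cannot vanish in the manner of Theorem \ref{main} or Theorem \ref{point}. Set
\[
M_m=\max\big\{m,\ \|\Lap^m f\|_2^{\frac1{2m}}\big\},\qquad m\ge1 .
\]

\subsection{An estimate for right invariant derivatives}
We first check that this sequence is admissible in Theorem \ref{DC}. The cutoff argument in the proof is the standard one of Gaffney \cite{G}.

\begin{lem}\label{seq}
The sequence $(M_m)$ is nondecreasing, and $\sum_{m\ge1}1/M_m=\infty$.
\end{lem}

\begin{proof}
Choose $\eta\in C_c^\infty(\He^n)$ with $0\le\eta\le1$ and $\eta=1$ near the origin, and let $\eta_r(z,t)=\eta(z/r,t/r^2)$. As $r\to\infty$, we have $\eta_r\to1$ pointwise and $\nabla\eta_r\to0$ uniformly. Let $u$ and $v$ be any of the functions $\Lap^mf$, $m\ge0$. Lemma \ref{cacc} with $\eta_r$ and Fatou's lemma show that $|\nabla u|,|\nabla v|\in L^2$. Hence we may apply \eqref{green} to $u$ and $\eta_rv$ and let $r\to\infty$. Doing the same with $u$ and $v$ interchanged, we obtain
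\[
\langle\Lap u,v\rangle=\langle\nabla u,\nabla v\rangle=\langle u,\Lap v\rangle .
\]
If $\Lap u=0$, this shows that $u$ is constant, hence zero. So all the numbers $b_m=\|\Lap^mf\|_2$ are positive. Moreover,
\[
b_m^2=\langle\Lap^{m-1}f,\Lap^{m+1}f\rangle\le b_{m-1}b_{m+1},\qquad m\ge1 .
\]
Thus $\log b_m$ is convex in $m$ and vanishes at $m=0$. Consequently $(\log b_m)/m$ is nondecreasing, and so is $M_m$.

If $\sum1/M_m$ converged, then $m/M_m\le2\sum_{m/2<k\le m}1/M_k$ would tend to zero. We would have $M_m=b_m^{1/(2m)}$ for all large $m$, and the series in \eqref{carleman} would converge as well.
\end{proof}

\begin{prop}\label{key}
Let $K\subset\He^n$ be compact and let $\mathcal R$ be a finite set of vector fields of the form $R_h$. There is a constant $A\ge1$ such that, for all $m\ge1$ and every product $D$ of $m$ fields from $\mathcal R$,
\[
\|Df\|_{L^2(K)}\le(AM_m)^m .
\]
\end{prop}

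\begin{proof}
Choose $\chi\in C_c^\infty(\He^n)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. By \eqref{right} there is $B\ge1$ such that $|\nabla\chi|\le B$, and $|Ru|\le B|\nabla u|$ on $\supp\chi$ for all $R\in\mathcal R$ and all smooth $u$. Let $A=3B^2$.

Fix $m$ and write $M=M_m$. We claim that, for every product $D$ of $k$ fields from $\mathcal R$,
\begin{equation}\label{claim}
\|\chi^kD\Lap^jf\|_2\le A^kM^{k+2j}\qquad\text{whenever } j,k\ge0,\ j+k\le m .
\end{equation}
Here $\chi^0=1$. The case $k=m$, $j=0$ gives the proposition.

We use induction on $k$. For $k=0$ the claim holds because $\|f\|_2=1$ and, by Lemma \ref{seq}, $\|\Lap^jf\|_2\le M_j^{2j}\le M^{2j}$ for $1\le j\le m$. Assume it for $k$ and let $j+k+1\le m$. Put $u=D\Lap^jf$, where $D$ is a product of $k$ fields, and $Q=A^kM^{k+2j}$. As $\Lap$ commutes with $D$, we have $\Lap u=D\Lap^{j+1}f$. The induction hypothesis therefore gives
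\[
\|\chi^ku\|_2\le Q,\qquad\|\chi^k\Lap u\|_2\le M^2Q .
\]
The function $\eta=\chi^{k+1}$ satisfies $0\le\eta\le\chi^k$ and $|\nabla\eta|\le BM\chi^k$, since $k+1\le m\le M$. So for $R\in\mathcal R$, Lemma \ref{cacc} yields
\[
\|\chi^{k+1}Ru\|_2^2\le B^2\|\eta\nabla u\|_2^2
\le B^2\big(2M^2Q^2+4B^2M^2Q^2\big)\le(AMQ)^2 .
\]
This is \eqref{claim} for the product $RD$ of $k+1$ fields.
\end{proof}

\subsection{Functions vanishing on an open set}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f=0$ on a nonempty open set $V$. Given $h\in\He^n$ and $\psi\in C_c^\infty(V)$, define
\[
\varphi(s)=\int_{\He^n}f(h_sg)\,\psi(g)\,dg,\qquad 0\le s\le1 .
\]
By \eqref{flow} we have $\varphi^{(m)}(s)=\int(R_h^mf)(h_sg)\psi(g)\,dg$, and hence $\varphi^{(m)}(0)=0$ for all $m\ge0$. Apply Proposition \ref{key} with $\mathcal R=\{R_h\}$ and $K=\{h_sg:0\le s\le1,\ g\in\supp\psi\}$. By the Cauchy--Schwarz inequality and the invariance of the measure,
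\[
|\varphi^{(m)}(s)|\le\|\psi\|_2\,\|R_h^mf\|_{L^2(K)}\le\|\psi\|_2\,(AM_m)^m,\qquad m\ge1 .
\]
Lemma \ref{seq} and Theorem \ref{DC} now give $\varphi(1)=0$. Since $\psi$ is arbitrary, $f=0$ on $hV$. The sets $hV$ cover $\He^n$, which contradicts $\|f\|_2=1$.
\end{proof}

\subsection{Functions vanishing to infinite order at a point}
For the stronger theorem, a pointwise bound takes the place of the test function $\psi$.

\begin{proof}[Proof of Theorem \ref{point}]
Suppose that $f$ and all its partial derivatives vanish at $g_0$. Fix $h\in\He^n$ and a closed Euclidean ball $K$ containing the points $h_sg_0$, $0\le s\le1$. With $N=n+1>\frac12\dim\He^n$, Sobolev's inequality states that
\[
\sup_K|u|\le C\sum_{|\alpha|\le N}\|\partial^\alpha u\|_{L^2(K)},\qquad u\in C^\infty(\He^n).
\]
Let $\mathcal R$ consist of $R_h$ and the right invariant fields $\partial_{x_j}-\frac12y_j\partial_t$, $\partial_{y_j}+\frac12x_j\partial_t$ and $\partial_t$, which correspond to the coordinate axes. Each $\partial^\alpha$ with $|\alpha|\le N$ is a linear combination, with polynomial coefficients, of products of at most $N$ of these fields. Taking $u=R_h^mf$ and using Proposition \ref{key} and the monotonicity of $(AM_m)^m$, we find
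\[
\sup_K|R_h^mf|\le C'(AM_{m+N})^{m+N},\qquad m\ge0 ,
\]
with $C'$ independent of $m$.

Let $\varphi$ be obtained from $s\mapsto f(h_sg_0)$ by integrating $N$ times from $0$. By \eqref{flow}, $\varphi^{(m+N)}(s)=(R_h^mf)(h_sg_0)$. Hence $\varphi$ vanishes to infinite order at $0$, and $|\varphi^{(m)}|\le C'(AM_m)^m$ on $[0,1]$ for $m\ge N$. After enlarging $C'$, this holds for all $m\ge1$. Theorem \ref{DC} gives $\varphi=0$, so $f(hg_0)=\varphi^{(N)}(1)=0$. As $h$ is arbitrary, this again contradicts $\|f\|_2=1$.
\end{proof}

\begin{rem}
The Ingham type theorem for the group Fourier transform \cite[Theorem 1.8]{GT} is deduced there from the statement of Theorem \ref{main}, so the present proof can be used for that application. The version for spectral projections \cite[Theorem 1.9]{GT} depends on an intermediate result for the generalised Laplacian, which we have not treated.
\end{rem}

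\begin{rem}
The presence of $T^2$ in $\Lap$ is needed for the bound $|R_hu|\le B|\nabla u|$, because \eqref{right} contains a multiple of $T$. For this reason the argument does not apply to the sublaplacian.
\end{rem}

\end{document}
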